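# A short proof of the Giraldo–Pan-Collantes splitting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraldo and Pan-Collantes proved that the tangent sheaf of a codimension one foliation on $\mathbb P^3$ is locally free exactly when the singular scheme is a curve, and splits exactly when that curve is arithmetically Cohen–Macaulay. We give a short proof that uses no cohomological splitting criterion and no duality. We present the tangent sheaf as the kernel of a polynomial matrix, and a dimension count shows that one maximal minor of this matrix is a nonzero constant. The argument is the same in every degree and every dimension.

## 1. The theorem and its earlier proofs

Let $n\ge2$, $S=\mathbb C[x_0,\dots,x_n]$ and $\mathcal O=\mathcal O_{\mathbb P^n}$. A reduced codimension one *foliation* of degree $d\ge0$ on $\mathbb P^n$ is given by a form
$$\omega=\sum_{i=0}^n F_i\,dx_i,\qquad \sum_{i=0}^n x_iF_i=0,\qquad \omega\wedge d\omega=0,$$
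where the $F_i$ are homogeneous of degree $d+1$ and have no common factor.

Its *singular scheme* $Z$ is defined by $I=(F_0,\dots,F_n)$ and has codimension at least two. We write $J=\bigoplus_k H^0(\mathcal I_Z(k))$ for the saturation of $I$. Its *tangent sheaf* $\mathcal F$ is defined by
$$0\to\mathcal F\to T\mathbb P^n\xrightarrow{\ \omega\ }\mathcal I_Z(d+2)\to0. \tag{1}$$
By GAGA we may work with algebraic sheaves. A sheaf *splits* if it is a direct sum of line bundles. The scheme $Z$ is *arithmetically Cohen–Macaulay* (ACM) if $S/J$ is Cohen–Macaulay.

**Theorem.** *For every such foliation, $Z$ is nonempty, and:*

**(a)** *$\mathcal F$ is locally free if and only if $Z$ is locally Cohen–Macaulay of pure codimension two.*

**(b)** *$\mathcal F$ splits if and only if $Z$ is ACM of codimension two. In that case $I$ is saturated.*

### Previous results

For $n=3$ these equivalences are the main theorem of Giraldo and Pan-Collantes [GP, Theorems 3.2 and 3.3], where (b) is stated for $d>1$. Their proof rests on cohomological criteria of Roggero and Valabrega for rank two reflexive sheaves, quoted as [GP, Theorem 3.1]. It also uses Bott's formula and treats even and odd $d$ separately. The nonemptiness of $Z$ is classical [J].

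Calvo-Andrade, Corrêa and Jardim [CCJ, Lemma 2.1] later gave a short local proof of (a) on $\mathbb P^3$. The substantial part of the theorem is the implication "ACM $\Rightarrow$ split".

Corrêa, Jardim and Vidal Martins [CJM, Theorem 1] extended (b) to $\mathbb P^n$. They assume that $\mathcal F$ is locally free but do not assume integrability. In the arXiv version, their proof of this implication has three cases:

- For $n=3$ it cites [GP].
- For even $n$ it uses the Kumar–Peterson–Rao splitting criterion.
- For odd $n\ge5$ it uses the Evans–Griffith criterion, Serre duality and the Beilinson spectral sequence.

### What is new

The contribution is the proof of "ACM $\Rightarrow$ split". The new step is the exact sequence (4) below. It exhibits $\mathcal F$ itself as the kernel of a surjection between split bundles, after which a dimension count finishes the proof.

None of the tools listed above is needed. Neither are Horrocks' criterion and the self-duality of rank two bundles, which are used in [GP, Theorem 3.5]. There is no division into cases.

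The two lemmas in Section 2 are known, and we prove both in full. Lemma 1 is a form of Macaulay's bound on the codimension of maximal minors [M]; for vector bundles see [BS]. The decomposition given by Lemma 2 is stated in the proof of [GP, Theorem 3.5], and the underlying normalization of tangent vector fields by means of $d\omega$ is used in [CP].

Section 2 is the whole proof of the Theorem. The later sections are supplements. Section 3 recovers the saturation and uniqueness theorems of [GP], and Section 4 removes the integrability hypothesis by a second dimension count.

### Background

We use three textbook facts.

**(A)** The Auslander–Buchsbaum formula: $\operatorname{pd}M+\operatorname{depth}M$ is the dimension of the ring, for a nonzero finitely generated module $M$ over a regular local ring, or a graded one over $S$ [E, §19.3].

**(B)** $H^1(\mathbb P^n,\mathcal O(k))=0$ for all $k$ [H, III.5.1]. Hence $\operatorname{Ext}^1(\mathcal A,\mathcal O)=0$ for every split bundle $\mathcal A$.

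**(C)** If $f:\mathbb C^{n+1}\to\mathbb C^N$ is a polynomial map and $W\subset\mathbb C^N$ is an irreducible closed subvariety of codimension at most $n$, then $f^{-1}(W)$ has no isolated point. This is the affine dimension theorem [H, I.7.1], applied to the graph of $f$ and $\mathbb C^{n+1}\times W$.

## 2. The proof

**Lemma 1.** *If a surjection $\mathcal E\to\mathcal G$ of split bundles on $\mathbb P^n$ has kernel of rank $r<n$, then the kernel splits.*

*Proof.* We may assume $g=\operatorname{rank}\mathcal G\ge1$. The map is a $g\times(g+r)$ matrix $\Phi$ of homogeneous polynomials, and $\Phi(x)$ has rank $g$ for every $x\ne0$ in $\mathbb C^{n+1}$.

The complex $g\times(g+r)$ matrices of rank less than $g$ form an irreducible variety $W$ of codimension $r+1\le n$. Indeed, $W$ is the generically one-to-one image of the vector bundle $\{(M,[y]):yM=0\}$ over $\mathbb P^{g-1}$, so its codimension is $(g+r)-(g-1)$.

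Since $\Phi^{-1}(W)\subset\{0\}$, fact (C) shows that $\Phi^{-1}(W)$ is empty. So some $g\times g$ minor of $\Phi$ is nonzero at the origin. Being homogeneous, this minor is a nonzero constant. The corresponding $g$ summands of $\mathcal E$ therefore map isomorphically onto $\mathcal G$, and the kernel is isomorphic to the sum of the other $r$ summands. ∎

Put $\mathcal V=\mathcal O(1)^{\oplus(n+1)}$. Its sections over an open set $U$ are the vector fields on the cone over $U$ whose coefficients are homogeneous of degree one. The Euler sequence says that $T\mathbb P^n=\mathcal V/\mathcal O R$, where $R=\sum x_i\partial_i$ is the radial field. Let $\mathcal K\subset\mathcal V$ be the sheaf of fields annihilated by $\omega$. Then we have exact sequences
$$0\to\mathcal K\to\mathcal V\xrightarrow{\ \omega\ }\mathcal I_Z(d+2)\to0,\qquad\quad 0\to\mathcal O\xrightarrow{\ R\ }\mathcal K\to\mathcal F\to0. \tag{2}$$

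**Lemma 2.** *There is a homomorphism $\lambda:\mathcal K\to\mathcal O$ with $\lambda(R)=1$. Consequently $\ker\lambda\cong\mathcal F$.*

*Proof.* Let $X$ be a local section of $\mathcal K$. Contracting $\omega\wedge d\omega=0$ with $X$ gives $\omega\wedge i_Xd\omega=0$. Hence $i_Xd\omega=f_X\,\omega$ for a rational function $f_X$, homogeneous of degree zero. This function is regular off $Z$, and so it is regular, because $\operatorname{codim}Z\ge2$. The map $X\mapsto f_X$ is $\mathcal O$-linear, and Euler's identity gives $i_Rd\omega=(d+2)\omega$. Take $\lambda(X)=f_X/(d+2)$. ∎

**Proposition 3.** *$\mathcal F$ splits if and only if $\operatorname{pd}_SJ\le1$. In that case $I=J$.*

*Proof.* Suppose $\mathcal F$ splits. By (B), the second sequence in (2) gives $\mathcal K\cong\mathcal OR\oplus\mathcal F$, so $\mathcal K$ splits. By (B) again, the first sequence stays exact on global sections in every twist:
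$$0\to\textstyle\bigoplus_kH^0(\mathcal K(k))\to S(1)^{n+1}\xrightarrow{(F_0,\dots,F_n)}J(d+2)\to0.$$
The module on the left is free. Thus $\operatorname{pd}J\le1$ and $I=J$.

Conversely, suppose $\operatorname{pd}J\le1$. Sheafifying the minimal graded free resolution of $J(d+2)$ gives
$$0\to\mathcal B\xrightarrow{\ h\ }\mathcal A\xrightarrow{\ \Delta\ }\mathcal I_Z(d+2)\to0,$$
where $\mathcal A$ and $\mathcal B$ split and the entries of $\Delta$ generate $J$. Writing the $F_i$ in terms of these generators gives a map $c:\mathcal V\to\mathcal A$ with $\Delta c=\omega$. The sequence
$$0\to\mathcal K\to\mathcal V\oplus\mathcal B\xrightarrow{(c,\,-h)}\mathcal A\to0 \tag{3}$$
is exact. Indeed, the last map is onto because $\omega$ maps onto $\mathcal A/h\mathcal B$. Its kernel is identified with $\mathcal K$ because $\omega(X)=0$ exactly when $cX=hb$ for some $b$, and this $b$ is unique.

Since $\operatorname{Ext}^1(\mathcal A,\mathcal O)=0$, the map $\lambda$ of Lemma 2 extends to $\mathcal V\oplus\mathcal B$. Append this extension to the matrix $(c,-h)$ as one more row. As $\lambda:\mathcal K\to\mathcal O$ is onto with kernel isomorphic to $\mathcal F$, we obtain an exact sequence
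$$0\to\mathcal F\to\mathcal V\oplus\mathcal B\to\mathcal A\oplus\mathcal O\to0. \tag{4}$$
The rank of $\mathcal F$ is $n-1$, so $\mathcal F$ splits by Lemma 1. ∎

**Proof of the Theorem.** If $Z$ were empty, then $J=S$ would be free, and Proposition 3 would give $I=S$. This is impossible because the $F_i$ have positive degree.

(a) By (1), the stalk $\mathcal F_p$ at a closed point $p$ is free if and only if $\operatorname{pd}\mathcal I_{Z,p}\le1$. This is automatic for $p\notin Z$. For $p\in Z$ it means $\operatorname{depth}\mathcal O_{Z,p}\ge n-2$, by (A). Since $\dim\mathcal O_{Z,p}\le n-2$, this says that $\mathcal O_{Z,p}$ is Cohen–Macaulay of dimension $n-2$.

(b) By Proposition 3 and (A), $\mathcal F$ splits if and only if $\operatorname{depth}S/J\ge n-1$, and then $I=J$. Since $\dim S/J\le n-1$, the inequality says that $S/J$ is Cohen–Macaulay of dimension $n-1$. ∎

## 3. Saturation and uniqueness

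**Corollary 4** ([GP, Theorem 3.5]). *On $\mathbb P^3$, the sheaf $\mathcal F$ splits if and only if it is locally free and $I$ is saturated.*

*Proof.* One direction is in the Theorem. For the other, saturation gives $\operatorname{depth}S/I\ge1$, so $\operatorname{pd}S/I\le3$ by (A). The module $M$ of syzygies of $F_0,\dots,F_3$ then has projective dimension at most one. So does its quotient by the free submodule $SR$.

Sheafifying a resolution of $M/SR$ gives $0\to\mathcal P_1\to\mathcal P_0\to\mathcal F\to0$ with $\mathcal P_0$ and $\mathcal P_1$ split. Since $\mathcal F$ is locally free, $\mathcal P_0^*\to\mathcal P_1^*$ is onto, and its kernel $\mathcal F^*$ has rank two. By Lemma 1, $\mathcal F^*$ splits, and hence so does $\mathcal F$. ∎

For $n=3$, the next statement covers the types $\mathcal O(a)\oplus\mathcal O(b)$ with $a,b\le-1$, and $\mathcal O(1)\oplus\mathcal O(1-d)$ with $d\ne1$. These are [GP, Theorems 4.3 and 4.5]. The use of linear syzygies is taken from that paper.

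**Corollary 5.** *Suppose $\mathcal F$ is a direct sum of nontrivial line bundles. Then every foliation $\omega'=\sum F_i'\,dx_i$ with singular scheme $Z$ is a constant multiple of $\omega$.*

*Proof.* By the Theorem, both the $F_i$ and the $F_i'$ generate $J$. So they have the same degree, and $F_i'=\sum_jm_{ij}F_j$ for some constants $m_{ij}$. Put $X=\sum_{i,j}m_{ij}x_i\partial_j$. Then $F_i'=\omega(\partial X/\partial x_i)$, and the relation $\sum x_iF_i'=0$ says that $X\in H^0(\mathcal K)$.

We have $\mathcal K\cong\mathcal OR\oplus\mathcal F$. Every summand $\mathcal O(e)$ of $\mathcal F$ embeds in $\mathcal V$, so $e=1$ or $e<0$. Therefore $X=tR+\sum_k\ell_kv_k$, where $t\in\mathbb C$, the $\ell_k$ are linear forms, and the $v_k$ are constant vector fields with $\omega(v_k)=0$. It follows that $F_i'=tF_i$. ∎

## 4. Dropping integrability

The results of [CJM], and the closing remark of [GP], also concern *distributions*, for which the condition $\omega\wedge d\omega=0$ is omitted. Our method covers these too.

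Call $\omega$ a *contact form* if $(F_0,\dots,F_n)^t=Qx$ for an invertible constant skew-symmetric matrix $Q$, where $x=(x_0,\dots,x_n)^t$. Such a form has $Z=\emptyset$, so it must be excluded.

**Proposition 6.** *The Theorem and both corollaries hold for every distribution that is not given by a contact form.*

*Proof.* Integrability was used only to produce $\lambda$ in the second half of Proposition 3. So assume $\operatorname{pd}J\le1$, and keep the notation of (3). We show that either $\lambda$ exists or $\omega$ is a contact form.

Let $a=\operatorname{rank}\mathcal A$. Then $h$ is an $a\times(a-1)$ matrix, and $h(0)=0$ by minimality. In (3), the section $R$ of $\mathcal K$ becomes a pair $(x,b)$ with $cx=hb$, where $b$ is a column of homogeneous polynomials. If some entry $b_j$ is a nonzero constant, then the $j$-th summand of $\mathcal B$ is $\mathcal O$. Projection onto it, divided by $b_j$, is the required $\lambda$.

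Otherwise $b=ex$ for some map $e:\mathcal V\to\mathcal B$. Replacing $c$ by $c-he$, we may assume $cx=0$. The relations among $x_0,\dots,x_n$ are generated by the Koszul relations. So the $k$-th row of $c$ is $(Q_k(x)x)^t$ for a skew-symmetric polynomial matrix $Q_k(x)$.

We now repeat the dimension count of Lemma 1 for matrices of this shape. Let $P$ be the vector space of tuples $p=(u,q_1,\dots,q_a,\eta)$, where $u\in\mathbb C^{n+1}$, the $q_k$ are skew-symmetric complex matrices of size $n+1$, and $\eta$ is a complex $a\times(a-1)$ matrix. Let $\Psi(p)$ be the matrix whose $k$-th row is $(q_ku)^t$ followed by the $k$-th row of $\eta$. Consider
$$Y=\Big\{(p,[y])\in P\times\mathbb P^{a-1}\ :\ u\ne0,\ \ \big(\textstyle\sum_ky_kq_k\big)u=0,\ \ y\eta=0\Big\}.$$

For $u\neq0$, the map $q\mapsto qu$ sends the skew-symmetric matrices onto the hyperplane $\{w:u^tw=0\}$. So for fixed $u$ and $[y]$, the equations impose exactly $n+(a-1)$ independent linear conditions. Thus $Y$ is a vector bundle over $(\mathbb C^{n+1}\setminus\{0\})\times\mathbb P^{a-1}$, irreducible of dimension $\dim P-n$.

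At a general point of $Y$, the matrix $\eta$ has rank $a-1$ and determines $[y]$. Hence the closure $W$ of the image of $Y$ in $P$ is irreducible of codimension $n$. Moreover $\operatorname{rank}\Psi<a$ on $W$.

Define $f:\mathbb C^{n+1}\to P$ by
$$f(x)=(x,Q_1(x),\dots,Q_a(x),-h(x)).$$
By (3), the matrix $\Psi(f(x))=(c(x),-h(x))$ has rank $a$ for $x\ne0$. So $f^{-1}(W)\subset\{0\}$, and (C) gives $f(0)\notin W$.

Suppose that $\big(\sum_ky_kQ_k(0)\big)u=0$ for some $y\ne0$ and $u\ne0$. Then $(tu,Q_1(0),\dots,Q_a(0),0)$ lies in $W$ for every $t\ne0$. Letting $t\to0$ gives $f(0)\in W$, a contradiction.

So the homogeneous polynomial $\det\big(\sum_ky_kQ_k(0)\big)$ has no zero on $\mathbb P^{a-1}$. This forces $a=1$, with $Q_1(0)$ invertible. Then $J$ is principal, and its generator $\Delta$ is a constant because it divides every $F_i$. The homogeneous vector $(F_0,\dots,F_n)^t=\Delta\,Q_1(x)x$ has the nonzero linear part $\Delta\,Q_1(0)x$, and so equals it. Hence $\omega$ is a contact form. ∎
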